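\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{\sc theorem}[section]
\newtheorem{pro}[thm]{\sc proposition}
\newtheorem{lem}[thm]{\sc lemma}
\newtheorem*{TA}{\sc theorem A}
\newtheorem*{TB}{\sc theorem B}
\newtheorem*{TC}{\sc theorem C}

\def\Z{{\bf Z}}
\def\R{{\bf R}}
\def\S{{\bf S}}
\def\D{{\bf D}}

\begin{document}

\title{Realizing pseudo-groups of dimension one by pasting boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Meigniez's theorem that every taut, compactly generated pseudo-group of dimension $1$ is the holonomy of a foliated compact $3$-manifold. The manifold is pasted from products of a surface and an interval, which fit together by an Euler characteristic count. His theorems on the nontaut case are then deduced.
\end{abstract}

\maketitle

The holonomy pseudo-group of a foliated compact manifold is compactly generated, and A.~Haefliger asked whether all compactly generated pseudo-groups arise in this way \cite{H1}\cite{H2}. In dimension $1$, G.~Meigniez found a counterexample \cite{M1}. He also showed that the answer is positive for the taut pseudo-groups, and for many others \cite{M2}. The purpose of this note is to prove his main theorem by a direct construction.

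\medbreak
We keep the conventions of \cite{M2}.

Equivalence: a foliation \emph{realizes} $G$ if its holonomy pseudo-group is Haefliger-equivalent to $G$.

Differentiability: pseudo-groups are of class $C^r$, $0\le r\le\infty$, or $PL$. The foliations are accordingly of class $C^{\infty,r}$ \cite{CC}: in the changes of charts $(x,t)\mapsto(f(x,t),g(t))$, the maps $g$, $f$ and all the $x$-derivatives of $f$ are $C^r$. Class $C^{\infty,PL}$ means $C^{\infty,0}$ with $g$ piecewise linear.

Orientation: pseudo-groups preserve an orientation, and foliations are oriented and transversely oriented.

Boundaries: $1$-manifolds may have a boundary. Each boundary component of a foliated manifold is tangent or transverse to the foliation.

\begin{TA}[Meigniez]
If a pseudo-group of dimension $1$ is taut and compactly generated, then some foliated compact $3$-manifold without transverse boundary realizes it.
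\end{TA}

The proof in \cite{M2}, the only one known to us, starts from a foliation with Morse singularities. At each singularity it finds a tangential loop without holonomy, and makes this loop simple by surgeries. It then joins the singularities in pairs by transverse paths, cancels each pair by another surgery with a specially foliated handle, and checks case by case that the holonomy has not changed. A variant deals with the boundary.

We borrow its two opening moves: the transversal is made compact, and each generator is represented by a tube. After that we need no singularity, special loop or surgery. Over each point $t$ of the transversal we place a surface with a tube for each generator defined at $t$, and \emph{a handle for each generator not defined at $t$}. Where the domain of a generator ends, a tube is traded for a handle. So the surfaces seen just below and just above this level have the same boundary and the same Euler characteristic. Compact generation makes both of them connected. They are therefore diffeomorphic, and if the level carries no holonomy, it does not matter which diffeomorphism pastes them. The boundary needs no separate treatment.

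The two other theorems of \cite{M2} rest on theorem A. Dead end components are defined in paragraph \ref{essential}.

\begin{TB}[Meigniez]
A pseudo-group of dimension $1$ is realizable on a compact $3$-manifold, transverse boundary allowed, if and only if it is compactly generated and the orbits bounding its dead end components have commutative isotropy groups of rank at most $2$.
\end{TB}

\begin{TC}[Meigniez]
If a pseudo-group of dimension $1$ is compactly generated, and the orbits bounding its dead end components have commutative isotropy groups, then it is realizable on a compact orientable $4$-manifold without transverse boundary.
\end{TC}

Sections 1 and 2 contain the whole proof of theorem A. Section 3 deduces theorems B and C. Its plan is Meigniez's, and we only shorten the steps. No result of \cite{M2} is assumed anywhere.

\section{Preliminaries on pseudo-groups}

\subsection{Haefliger equivalences and $G$-curves}
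Let $G$ be a pseudo-group on a $1$-manifold $T$. Interiors and frontiers are taken in $T$, so a point of $\partial T$ may be interior to an interval. The \emph{isotropy group} $G_t$ consists of the germs at $t$ of the elements fixing $t$. A subset of $T$ is \emph{exhaustive} if it meets all the orbits. A \emph{Haefliger equivalence} between $(G,T)$ and $(G',T')$ is a pseudo-group on $T\sqcup T'$ which restricts to $G$ and $G'$, and for which $T$ and $T'$ are both exhaustive.

A \emph{$G$-atlas} on a foliated manifold is a covering family of local submersions onto open subsets of $T$, called \emph{heights}, which define the foliation and differ locally by elements of $G$. Each leaf then lies \emph{over} an orbit.

A \emph{$G$-curve} is a $1$-manifold $C$, foliated by points, with a $G$-atlas. It carries the pseudo-group $G_C$ of the local transformations which read in the heights as elements of $G$. If $C$ has a point over every orbit, then $G_{T\sqcup C}$ is a Haefliger equivalence between $G$ and $G_C$. A transversal $C$ to a foliation with a $G$-atlas is a $G$-curve, and its holonomy pseudo-group is contained in $G_C$.

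\subsection{Compact generation}
An element $g\in G$ is \emph{extendable} if it is the restriction of some $\bar g\in G$ to a relatively compact subset of $Dom(\bar g)$. One calls $G$ \emph{compactly generated} if, for some exhaustive, relatively compact, open $U\subset T$, finitely many extendable elements generate $G|U$. We use two facts due to Haefliger \cite{H1}\cite{H2}: this property is invariant under equivalence, and if it holds for one such $U$ then it holds for all.

The next lemma is the classical remark of Hector \cite{He} and of Epstein, Millett and Tischler \cite{EMT}.

\begin{lem}\label{generic}
If $G$ is compactly generated, the points with trivial isotropy are dense in $T$.
\end{lem}

\begin{proof}
It is enough to work in $U$. There are countably many words in the generators. If a word fixes $t$ and has a nontrivial germ there, then $t$ is on the frontier of its set of fixed points. This frontier is nowhere dense, and Baire's theorem applies.
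\end{proof}

\subsection{Tautness}
A \emph{positive chain} is a finite sequence of positively oriented compact arcs in $T$, each ending on the orbit where the next one begins. Call it \emph{complete} if it ends on the orbit where it begins, or if both its extremities are in $\partial T$. The pseudo-group is \emph{taut} if every point lies on a complete chain. An orbit is \emph{essential} if it meets no complete chain.

\begin{lem}[compare \cite{M2}]\label{curve}
An orbit is inessential if and only if some compact $G$-curve has a point over it. If $G$ is compactly generated and has no essential orbit, then a single compact $G$-curve has a point over every orbit.
\end{lem}

\begin{proof}
Lay the arcs of a complete chain end to end. At each junction, choose $g\in G$ taking the end of one arc to the beginning of the next, and use as a height the identity on the first arc and $g^{-1}$ on the second. The result is a compact $G$-curve. Conversely, a connected compact $G$-curve, subdivided into small arcs, gives a complete chain.

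The orbits under a $G$-curve form an open set. So, if no orbit is essential, finitely many compact $G$-curves account for all the orbits meeting the compact set $\bar U$. Take their disjoint union.
\end{proof}

\section{Proof of theorem A}

By lemma \ref{curve} and the invariance of compact generation, it suffices to prove the following.

\begin{pro}\label{main}
Let $G$ be a compactly generated pseudo-group on a compact $1$-manifold $T$. There is a foliated compact $3$-manifold $M$ without transverse boundary, containing $\D^2\times T$ foliated by the disks, such that $0\times T$ is an exhaustive transversal with holonomy pseudo-group $G$.
\end{pro}

\subsection{Cutting the transversal}
Apply compact generation with $U=T$. Cover the closure of the domain of each generator $g$ by the interiors of finitely many compact intervals contained in $Dom(\bar g)$. We obtain $g_1,\dots,g_p\in G$ and compact intervals $I_i\subset Dom(g_i)$ such that
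\begin{equation}\tag{$*$}
\text{the restrictions of the $g_i$ to the \emph{interiors} of the $I_i$ generate $G$.}
\end{equation}
By lemma \ref{generic}, after enlarging the $I_i$ slightly, their frontier points have trivial isotropy. Put $J_i=g_i(I_i)$.

Call \emph{critical} the finitely many orbits which contain these frontier points. They avoid $\partial T$, and between two points of a critical orbit there is exactly one germ of $G$. By $(*)$, we can choose in each critical orbit $O$ a finite set $F_O$ such that:
\begin{enumerate}
\item[(a)] $F_O$ contains the frontier points of the $I_i$ and of the $J_i$ which lie on $O$;
\item[(b)] any two points of $F_O$ are joined, within $F_O$, by steps $t\leftrightarrow g_i(t)$ with $t$ interior to $I_i$.
\end{enumerate}
Let $F$ be the union of the $F_O$. Cutting $T$ at the points of $F$ leaves finitely many compact connected \emph{pieces}. By (a), the interior of a piece is either contained in $I_i$ or disjoint from it, and likewise for $J_i$.

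\subsection{The boxes}
Consider a piece $B$, contained in $a$ of the intervals $I_i$ and in $b$ of the intervals $J_i$. Let $\Sigma_B$ be a compact connected oriented surface \emph{of genus $p-a$}, with the following boundary circles:
\begin{itemize}
\item a circle $\alpha_i$ for each $i$ such that $B\subset I_i$;
\item a circle $\beta_i$ for each $i$ such that $B\subset J_i$;
\item one more circle $\delta$.
\end{itemize}
The genus has been chosen so that
\begin{equation}\tag{$**$}
\chi(\Sigma_B)=1-2p+a-b.
\end{equation}
Fix disjoint collars $\S^1\times[0,1]$ of these circles. The $\S^1$-coordinate is to give the boundary orientation on $\delta$ and on the $\alpha_i$, and the opposite one on the $\beta_i$. Circles will always be pasted by the identity in this coordinate.

The \emph{box} $\Sigma_B\times B$ is foliated by its \emph{slices} $\Sigma_B\times t$. There is one slice at each $t\notin F$. At $t\in F$ there are two: the \emph{ceiling} of the box below, and the \emph{floor} of the box above.

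Take the disjoint union of the boxes and of $\D^2\times T$. We first paste the walls:
\begin{enumerate}
\item the circle $\delta$ of every slice at $t$ is pasted to $\partial\D^2\times t$;
\item for $t\in I_i$, the circle $\alpha_i$ at $t$ is pasted to the circle $\beta_i$ at $g_i(t)$.
\end{enumerate}
If $t$ and $g_i(t)$ are both in $F$, rule (2) pastes ceiling to ceiling and floor to floor, when they carry these circles. This makes sense because $g_i$ preserves the orientation. If only one of the two points is in $F$, both slices at that point are pasted to the single slice at the other.

\subsection{Floors and ceilings}
Let $O$ be a critical orbit. The ceilings at the points of $F_O$, pasted to each other by (2), form a compact oriented surface $K_O^-$. In the same way, the floors form a surface $K_O^+$.

\begin{lem}\label{key}
The boundary circles of $K_O^-$ and $K_O^+$ bear the same labels, and some orientation-preserving diffeomorphism $\phi_O:K_O^-\to K_O^+$ is the identity on the collars of these circles.
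\end{lem}

\begin{proof}
If $t$ is interior to $I_i$, then $\alpha_i$ is present on both sides of $t$, and $\beta_i$ on both sides of $g_i(t)$. So, by (b), both surfaces are connected.

The circles left unpasted are the $\delta$ at each $t\in F_O$, the $\alpha_i$ at those $t$ for which $g_i(t)\notin F_O$, and the $\beta_i$ at those $t$ for which $g_i^{-1}(t)\notin F_O$. In the last two cases, by (a), $t$ is interior to $I_i$, respectively to $J_i$. So these circles are the same for $K_O^-$ and for $K_O^+$.

Now add up $(**)$ over $F_O$. Every pasting uses one $\alpha$ and one $\beta$, hence
$$\chi(K_O^\pm)=(1-2p)\,\sharp F_O+\sharp\{\text{unpasted }\alpha\text{'s}\}-\sharp\{\text{unpasted }\beta\text{'s}\}.$$
This does not depend on the sign. The classification of compact oriented surfaces gives $\phi_O$.
\end{proof}

The construction ends with one more rule:
\begin{enumerate}
\item[(3)] for every critical orbit $O$, paste $K_O^-$ to $K_O^+$ by $\phi_O$.
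\end{enumerate}
Let $M$ be the resulting space. The identifications are finitely many homeomorphisms between closed subsets of a compact space, and each class has at most four points. So $M$ is compact and Hausdorff.

\subsection{The foliation and its holonomy}
Fix a critical orbit $O$ and a point $o\in F_O$. For $t\in F_O$, let $h_t$ represent the germ of $G$ from $o$ to $t$. Since such germs are unique, on a small interval $V$ around $o$ we have
$$g_i\circ h_t=h_{g_i(t)}\qquad\text{whenever } t\in F_O\cap I_i \text{ and } g_i(t)\in F_O.$$
Thus, for $v\in V$, the slices at the points $h_t(v)$, $t\in F_O$, are pasted to each other into a copy of $K_O^-$ if $v<o$, and of $K_O^+$ if $v>o$. Rule (3) joins the two families into a product $K_O^-\times V$.

It follows that $M$ is covered by open products of four kinds:
\begin{itemize}
\item the boxes, without their walls, floors and ceilings, and $Int(\D^2)\times T$;
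\item the sets $Int(K_O^-)\times V$;
\item the two-sided collar of the wall $\partial\D^2\times T$;
\item the two-sided collars of the walls (2), over $I_i\setminus(F\cap g_i^{-1}(F))$.
\end{itemize}
The last two kinds are products even across the levels in $F$, because $\phi_O$ is the identity on the collars. Every change of coordinates is locally of the form
$$(x,t)\mapsto(f(x),g(t)),\qquad f\text{ smooth and orientation-preserving},\quad g\in G.$$
So $M$ is a compact $3$-manifold, with a foliation of the required class and a $G$-atlas. Its boundary is made of the slices and disks over $\partial T$, and is tangential.

Every slice at $t$ is connected and is attached to $\D^2\times t$. Hence $0\times T$ is exhaustive. Its holonomy pseudo-group is contained in $G$, since we have a $G$-atlas in which $t$ is the height on $\D^2\times T$.

Conversely, let $t$ be interior to $I_i$. There is a tangential path from $(0,t)$ through a slice at $t$, across the circle $\alpha_i=\beta_i$, and through a slice at $g_i(t)$ to $(0,g_i(t))$. If the orbit of $t$ is not critical, the holonomy of this path is the germ of $g_i$, by (2). If the orbit is critical, the same is true because $G$ has no other germ from $t$ to $g_i(t)$. By $(*)$, the holonomy pseudo-group is all of $G$.

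This proves proposition \ref{main} and theorem A. \qed

\medbreak
\emph{Remark.} When $G$ is not smooth, one may also want a smooth structure on $M$ in which the leaves are smooth. The points of $F$ and their images by the $g_i^{\pm1}$ form a finite set with trivial isotropy. Parametrize $T$, within its class, so that the germs of $G$ between these points are translations. Choose smooth increasing diffeomorphisms $f_i:I_i\to J_i$ equal to $g_i$ near $I_i\cap(F\cup g_i^{-1}(F))$. Pasting the same boxes with $f_i$ in place of $g_i$ gives a smooth manifold $M'$. Map $M$ to $M'$ by the identity outside the collars of the $\beta_i$, and on these collars by
$$(\theta,s,t)\mapsto\bigl(\theta,\ s,\ (1-\lambda(s))\,t+\lambda(s)\,f_ig_i^{-1}(t)\bigr).$$
Here $\lambda$ is smooth, with values in $[0,1]$, equal to $1$ near the wall and to $0$ near the other end of the collar. This map respects all the pastings and is an isomorphism of class $C^{\infty,r}$ (with $r=0$ in the $PL$ case). It gives the desired smooth structure.

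\section{Proof of theorems B and C}

\subsection{Essential orbits}\label{essential}
A \emph{dead end component} is a closed saturated $1$-dimensional submanifold of $T$ whose boundary is nonempty and consists only of lower ends, or only of upper ends.

The conditions in theorem B are classically necessary. Compact generation is due to Haefliger. In a foliated compact $3$-manifold, the leaves bounding a dead end component are tori or annuli, by Goodman's theorem \cite{G}\cite{CC}. Their holonomy groups are thus quotients of $\Z^2$.

From now on, $G$ satisfies the hypotheses of theorem B or C. Let $E\subset T$ be the union of the essential orbits. It is closed, by lemma \ref{curve}. An essential orbit avoids the circle components of $T$ and meets each other component at most once, since otherwise it would meet a complete chain. So it is closed and discrete, and deleting all but one of its points from $T$ is a Haefliger equivalence.

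Every essential orbit $O$ bounds a dead end component. Indeed, positive chains (possibly empty) cannot join $O$ both to the lower and to the upper boundary of $T$. Say that none joins it to the upper boundary. The end points of the nonempty chains starting on $O$ form an open saturated set. This set misses $O$ and the upper boundary, and in each component of $T$ it contains everything above each of its points. Its closure is a dead end component with $O$ in its boundary.

Hence $G_t$ is commutative for every $t\in E$, and of rank at most $2$ in the case of theorem B.

\begin{lem}\label{local}
Let $t\in E$. There are $h_1,\dots,h_k\in G$ whose germs form a basis of $G_t$, and an open interval $W\ni t$ on which the $h_j^{\pm1}$ are defined and commute, such that:
\begin{enumerate}
\item[(i)] $E\cap W$ is the set of the common fixed points of the $h_j$ in $W$;
\item[(ii)] for $a\le b$ in $E\cap W$, the saturation of $[a,b]$ is closed, and every germ of $G$ from a point of $[a,b]$ to a point of $W$ is a word in the $h_j$.
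\end{enumerate}
\end{lem}

\begin{proof}
We may assume that the orbit of $t$ is $\{t\}$. Take a finite symmetric system of extendable generators on some $U\ni t$. For each generator $g$, either $t$ is outside the closure of $Dom(g)$, or $\bar g$ is defined at $t$ and fixes it. So $G_t$ is finitely generated. Having no torsion, it has a basis $h_1,\dots,h_k$.

Take $W\subset U$ so small that the $h_j^{\pm1}$ are defined and commute on $W$, and that each generator agrees with a word in the $h_j$ wherever it is defined on $W$. If $a\le b$ are common fixed points in $W$, then $[a,b]$ is preserved by the $h_j$, hence by all the generators. So it is saturated in $U$, and (ii) holds for it.

An essential point of $W$ is fixed by the $h_j$, since its orbit meets the component of $t$ only once. Conversely, let $s\in W$ be a common fixed point, say $s>t$, and suppose that a compact $G$-curve has a point over $s$. The part of the curve over the saturation of $[t,s]$ is a compact submanifold, of which this point is an upper end. So it also has a lower end, which lies over $t$. This contradicts $t\in E$.
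\end{proof}

In particular, an essential point with trivial isotropy is interior to $E$.

\subsection{Cores and hinges}
Let $[a,b]$ be as in (ii), and let $e$ be one of its two ends. If $T$ has points just beyond $e$, we call this end \emph{shared} when $E$ accumulates on it from outside $[a,b]$, and \emph{free} otherwise.

\begin{lem}\label{cores}
There are finitely many such intervals, the \emph{cores}, whose saturations cover $E$, with the following properties. The shared ends have trivial isotropy. They come in pairs, an upper end and a lower end on one orbit. No other orbit meets two cores.
\end{lem}

\begin{proof}
Cover $E\cap\bar U$ by the interiors of compact intervals $P_1,\dots,P_m$, each contained in some $W$. By lemma \ref{generic}, we can arrange that their ends lie in $\partial T$ or have trivial isotropy.

Treat the $P_j$ in turn. Remove from $P_j$ the saturations of the cores already chosen. These are closed, and their frontiers lie in finitely many essential orbits, so finitely many intervals $P$ remain. For each $P$ meeting $E$, take as a new core the smallest compact interval containing $E\cap P$. The saturations of the cores then cover $E$.

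Suppose that a point $e$ of a new core lies on an orbit meeting an earlier core. Then $e\notin P$. So $e$ is an end of $P$ on which $E\cap P$ accumulates, and it is equivalent to a shared end, of the opposite kind, of the earlier core. Any other shared end of the new core is an end of $P_j$. By induction, all shared ends have trivial isotropy. They are therefore interior to $E$, and a core with a shared end is not a point. Finally, the points just beyond a shared end are essential, so they lie in the saturation of another core, which provides the paired end.
\end{proof}

Completing the lists $h_1,\dots,h_k$ by identity maps, we let one group $\Lambda=\Z^\ell$, $\ell\ge2$, act by germs along each core. In the case of theorem B we take $\ell=2$.

\begin{lem}\label{gamma}
For each core, some primitive $\gamma\in\Lambda$ has no fixed point just beyond the free ends.
\end{lem}

\begin{proof}
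For a free end $e$, let $\Lambda_e$ be the set of the elements whose fixed points accumulate on $e$ from outside. Any finite subset of $\Lambda_e$ has \emph{common} fixed points accumulating in this way. Indeed, by induction, let $x$ be a point close to $e$, fixed by all these elements but one, $f$, and lying between two fixed points of $f$ close to $e$. The limit of $f^n(x)$ is fixed by all of them.

So $\Lambda_e$ is a subgroup, and it is proper by (i). A group is not the union of two proper subgroups. Choose an element outside the $\Lambda_e$, and let $\gamma$ be a primitive element of which it is a multiple.
\end{proof}

Fix a core $A$. For each free end $e$, the quotient by $\gamma$ of a small open interval beyond $e$ is a circle $S_e$. It is a $G$-curve on which $\Lambda$ acts. Write $\pi_e$ for the projection. The small interval is an end of the universal cover $\tilde S_e$, and the germs of $\Lambda$ extend to $\tilde S_e$ by commutation with $\gamma$. Attaching the lines $\tilde S_e$ to $A$, we get an interval $\Omega$ on which $\Lambda$ acts globally. This is a version of the \emph{hinges} of \cite{M2}.

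Put $n=3$ for theorem B and $n=4$ for theorem C. If $n=3$, let $Z$ be a circle. If $n=4$, let $Z$ be the boundary of a handlebody $H$ of genus $\ell-1$. Write $\Lambda=\Lambda'\oplus\Z\gamma$ and map $\pi_1Z$ onto $\Lambda'$, through $\pi_1H$ if $n=4$. Suspend the action on $\Omega$ over $Z\times\S^1$, the last factor acting by $\gamma$.

The part of the suspension beyond a free end $e$ is
$$(\tilde Z\times\R\times\tilde S_e)/(\pi_1Z\times\Z).$$
Translation along $\R$ makes it a principal $\R$-bundle over the closed manifold $Y_e=(\tilde Z\times S_e)/\pi_1Z$, and its foliation is pulled back from $Y_e$. A partition of unity gives a section, so this part is $Y_e\times\R$. One of its two ends accumulates on the leaf over $e$. Cut off the other one, leaving a transverse boundary $Y_e$. If $n=4$, fill this boundary with $(\tilde H\times S_e)/\pi_1H$. We obtain a foliated compact $n$-manifold for each core.

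Near a shared end, $\Lambda$ acts trivially, so the boundary leaf $Z\times\S^1$ has a product collar. Paste these leaves in pairs, according to lemma \ref{cores}. The result is a foliated compact $n$-manifold $N$ with a $G$-atlas, and without transverse boundary if $n=4$. It has two properties:
\begin{enumerate}
\item[(N1)] over each orbit meeting a core there is exactly one leaf, whose holonomy group is the whole isotropy group;
\item[(N2)] there are disjoint tubes $\D^{n-1}\times S_e\subset N$, foliated by the disks, which meet all the other leaves.
\end{enumerate}
The first follows from lemmas \ref{local}(ii) and \ref{cores}. For the second, take the tubes in $Y_e\times\R$, around a fibre of $Y_e\to Z$.

\subsection{End of the proofs}
Let $T_0$ be the complement of the saturations of the cores. It is open, saturated and disjoint from $E$, and its frontier consists of the orbits of the free ends. The circles $S_e$ lie over $T_0$. Let $S$ be their disjoint union.

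\begin{lem}\label{rest}
$G|T_0$ has no essential orbit and is compactly generated.
\end{lem}

\begin{proof}
A connected compact $G$-curve with a point over $T_0$ avoids $E$, hence lies entirely over $T_0$. This gives the first assertion.

For the second, reduce the orbit of each free end $e$ to the point $e$. Take a finite symmetric system of extendable generators on some $U$ containing the free ends. Near $e$, each generator is either undefined or given by an element of $\Lambda$. Choose a small open interval $V_e\subset U\cap T_0$ adjacent to $e$, such that on $V_e$ the generators cover, through $\pi_e$, the action of elements of $\Lambda$ on $S_e$. Choose a smaller interval $V'_e\subset V_e$, adjacent to $e$ and closed in $T_0$, which the generators send into $V_e$.

Put $U_0=(U\cap T_0)\setminus\bigcup V'_e$. In the $G$-curve $T_0\sqcup S$, the open set $U_0\sqcup S$ is exhaustive and relatively compact. Consider the following extendable elements:
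\begin{itemize}
\item the old generators, restricted to $U_0$;
\item the maps $\pi_e|(U_0\cap V_e)$, each split into finitely many injective parts;
\item a basis of $\Lambda$ acting on each $S_e$.
\end{itemize}
Given a germ between two points of $U_0\sqcup S$, lift its source and target to $\bigcup V'_e$ if they are in $S$, and write it as a word in the old generators. Replace every point of the trajectory which lies in some $V'_e$ by its image under $\pi_e$. Each letter then becomes a word in the elements listed. So these elements generate.
\end{proof}

By lemmas \ref{curve} and \ref{rest}, $G|T_0$ is equivalent to $G_C$ for some compact $G$-curve $C$ over $T_0$. We can include the $S_e$ among the components of $C$. Proposition \ref{main} realizes $G_C$ on a compact $3$-manifold containing $\D^2\times C$. Let $M_0$ be this manifold if $n=3$, and its product with $\S^1$ if $n=4$.

Both $M_0$ and $N$ contain tubes $\D^{n-1}\times S$. Remove from each a thinner open tube. This changes neither the connectedness nor the holonomy of the leaves. Paste the two new boundaries $\S^{n-2}\times S$ by the identity on $S$, respecting the orientations. We get a foliated compact $n$-manifold with a $G$-atlas, and without transverse boundary if $n=4$.

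Over every orbit it has exactly one leaf, whose holonomy group is the whole isotropy group. Over the cores, this is (N1). Over $T_0$, it holds in $M_0$, and by (N2) every leaf of $N$ over $T_0$ has been attached to a leaf of $M_0$. Therefore, on an exhaustive transversal, every germ of $G$ is the holonomy of a tangential path. The foliation realizes $G$, and theorems B and C are proved. \qed

\begin{thebibliography}{9}

\bibitem{CC} A. Candel, L. Conlon, \emph{Foliations I}, Graduate Studies in Mathematics 23, Amer. Math. Soc., 2000.

\bibitem{EMT} D. B. A. Epstein, K. C. Millett, D. Tischler, \emph{Leaves without holonomy}, J. London Math. Soc. (2) 16 (1977), 548--552.

\bibitem{G} S. E. Goodman, \emph{Closed leaves in foliations of codimension one}, Comment. Math. Helv. 50 (1975), 383--388.

\bibitem{H1} A. Haefliger, \emph{Pseudogroups of local isometries}, in Differential Geometry (Santiago de Compostela, 1984), Res. Notes in Math. 131, Pitman, 1985, 174--197.

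\bibitem{H2} A. Haefliger, \emph{Foliations and compactly generated pseudogroups}, in Foliations: Geometry and Dynamics (Warsaw, 2000), World Scientific, 2002, 275--295.

\bibitem{He} G. Hector, \emph{Feuilletages en cylindres}, in Geometry and Topology (Rio de Janeiro, 1976), Lecture Notes in Math. 597, Springer, 1977, 252--270.

\bibitem{M1} G. Meigniez, \emph{A compactly generated pseudogroup which is not realizable}, J. Math. Soc. Japan 62 (2010), 1205--1218.

\bibitem{M2} G. Meigniez, \emph{Realizing compactly generated pseudo-groups of dimension one}, J. Math. Soc. Japan 68 (2016), 1747--1775; arXiv:1409.7656.

\end{thebibliography}

\end{document}
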